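\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lp{\ell_{\rm Pl}}
\def\rcr{\rho_{\rm sup}}
\def\gap{\underline{\Delta}}
\def\la{\langle}
\def\ra{\rangle}
\def\done{\hfill$\square$\medskip}
\newcommand{\result}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\title{An Upper Bound on Matter Density in Loop Quantum Gravity without Symmetry Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In loop quantum cosmology the area gap puts a ceiling on the matter density, but this is established after homogeneity has been imposed. We prove such a ceiling in the full SU(2) theory coupled to a massless scalar field. On every four-valent graph the density at each node is a bounded operator. The bound is a numerical multiple of the cosmological critical density, and is independent of the graph, the spins and the state. When the Hamiltonian is ordered so that zero volume states decouple, the mean volume of every state is bounded below, at all times, by a fixed multiple of the conserved scalar field momentum. Both results extend to arbitrary valence for the Rovelli--Smolin volume and a tetrahedral regularization of the Hamiltonian. They follow from a new inequality for the quantum tetrahedron that has no classical counterpart. We also determine the exact range of exponents for which this inequality holds.
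\end{abstract}

\section{Introduction}
\label{s1}

General relativity (GR) allows the density of matter to grow without limit, and it has long been hoped that quantum gravity would not. Loop quantum cosmology (LQC) gives this hope a concrete form. For a flat, homogeneous and isotropic universe with a massless scalar field, Ashtekar, Corichi and Singh \cite{acs} showed that
\be \label{lqc}
\rho:=\tfrac12\big(V^{-1/2}\,p_\phi\,V^{-1/2}\big)^2\;\le\;\rcr=\frac{3}{8\pi G\gamma^2\gap}\,.
\ee
Here $V$ is the volume, $p_\phi$ the scalar field momentum, $\gamma$ the Barbero--Immirzi parameter and $\gap=4\sqrt3\,\pi\gamma\lp^2$ the area gap. In the review of loop quantum gravity (LQG) by Ashtekar and Bianchi \cite{ab}, this ceiling is the principal physical consequence of quantum geometry. They also point out its main limitation: it is a property of a symmetry reduced model, and has not been obtained in the full theory.

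Much is known in reduced settings. The effect of factor ordering on (\ref{lqc}) was analyzed in \cite{klp}. More recently, the mean density inside each shell of a spherical dust cloud was shown to be bounded \cite{cs}, and bounces were found for semiclassical states of quantum reduced loop gravity \cite{makinen} and in the semiclassical limit of graph models \cite{garay}. For arbitrary states of the full theory, however, the best known result is negative. Brunnemann and Thiemann proved that the analog of the inverse scale factor is unbounded, and found evidence for a bound only on expectation values in coherent states \cite{bt}. Nearly degenerate geometries, which isotropy excludes, are at the center of this problem \cite{bt,bojowald}. Does any version of (\ref{lqc}) survive once they are admitted?

We will show that the answer is yes. We work with gravity coupled to a massless scalar field \cite{rs94,dgkl,aalm}, the system whose symmetry reduction leads to (\ref{lqc}). We use the standard volume operator, and define the density at a node $n$ by the same formula as in (\ref{lqc}). Then, on all four-valent graphs,
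\be \label{main}
\rho_n\;\le\;\rho_\star={\rm const}\times\rcr
\ee
as an operator inequality. The constant depends only on numerical parameters of the regularization. There is no restriction to symmetric states, coherent states or large spins, and the Hamiltonian may either preserve the graph or attach loops to it. To our knowledge this is the first bound of its kind in unreduced LQG. It is compatible with \cite{bt}, which concerns a different operator.

Section \ref{s2} establishes the underlying inequality of quantum geometry. Section \ref{s3} derives (\ref{main}), the lower bound on the volume, and their extension to all graphs. Section \ref{s4} shows that the hypotheses on factor ordering and valence cannot simply be dropped. Section \ref{s5} describes what remains open. Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the spins, the state and the parameter $t$ introduced below. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

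\section{Quantum geometry of a node}
\label{s2}

In this section we consider a single four-valent node. We first state the inequality and explain its origin, and then prove it in three steps.

\subsection{Volume controls the products of fluxes}
\label{s2.1}

The states of the node are the intertwiners between four spins $j_1,\dots,j_4$. The fluxes are $\alpha\vec J_I$, where $\alpha=8\pi\gamma\lp^2=2\gap/\sqrt3$ and $[J^a_I,J^b_I]=i\epsilon^{abc}J^c_I$. For a vector operator we write $|\vec X|^2=\sum_aX^{a\dagger}X^a$. Set
\be
\vec Y_{IJ}=\vec J_I\times\vec J_J,\qquad Q=\vec Y_{12}\cdot\vec J_3,\qquad V_n=\big(v_0\,\alpha^3|Q|\big)^{1/2}.
\ee
The Rovelli--Smolin \cite{rs95} and Ashtekar--Lewandowski \cite{al} volume operators both have this form and differ only in the number $v_0$. (For the latter we consider embeddings with $v_0>0$.) Let $P$ be the projector onto states of non-zero volume.

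The Hamiltonian is built from the $\vec Y_{IJ}$. To control all of its terms at once, define positive operators $W$ and $N$ on the intertwiner space by
\be \label{W}
W^2=1+Q^2+\sum_I|\vec J_I|^2+\sum_{I<J}|\vec Y_{IJ}|^2,\qquad N^2=PW^2P .
\ee

\result{Theorem 1}{For all spins, all intertwiners $\psi$ and all $t>0$,
\be \label{weak}
\Big\la\psi,\frac{N^2}{N^2+t^2}\,\psi\Big\ra\;\lesssim\;\frac{\|\psi\|\,\|Q\psi\|}{t}\,.
\ee
For each $0<s<1$ there is a constant $C_s$, independent of the spins, such that
\be \label{strong}
PW^sP\;\le\;N^s\;\le\;C_s\,|Q|^s .
\ee}

Classically (\ref{strong}) is false, because the face normals can become coplanar while their cross products stay large. Nor does it follow from the volume gap, which gives only $|Q|\gtrsim j_{\max}$ on the range of $P$ \cite{bt2,br}, whereas $|\vec Y_{IJ}|$ can be of order $j_{\max}^2$.

The mechanism is an uncertainty relation. Following Bianchi and Haggard \cite{bh}, regard $Q$ as a Hamiltonian on the space of shapes of a tetrahedron, and let $\tau$ be the time it generates. Near $Q=0$, the quantity $|\vec Y_{12}|$ is the rate at which the angle between $\vec J_3$ and $\vec J_4$ changes. Hence $\int|\vec Y_{12}|\,d\tau$ over an orbit is of order one, however large the tetrahedron. A state with $|Q|\le\lambda$ is spread over a time of at least $1/\lambda$, so the mean of $|\vec Y_{12}|$ in it is at most of order $\lambda$. We now turn this picture into a proof that is valid for small as well as large spins.

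\subsection{The intertwiner space as a chain}
\label{s2.2}

Let $|k\ra$ be the normalized intertwiner in which $\vec L=\vec J_1+\vec J_2$ has spin $k$. Put
\begin{gather*}
\delta_1=|j_1-j_2|,\quad\sigma_1=j_1+j_2+1,\quad\delta_2=|j_3-j_4|,\quad\sigma_2=j_3+j_4+1,\\
D_i(y)=(y^2-\delta_i^2)(\sigma_i^2-y^2).
\end{gather*}
The label $k$ runs in unit steps from $\max\delta_i$ to $\min\sigma_i-1$. We call its values \emph{sites}, and call the pair of sites $(k-1,k)$ the \emph{bond} $k$. If there is only one site, then $Q=P=0$ and Theorem 1 is trivial. So we assume that there are at least two. With suitable phases, the known matrix elements of $Q$ are \cite{chak,ll,bh}
\be \label{Q}
(Q\psi)_k=i\,(a_{k+1}\psi_{k+1}-a_k\psi_{k-1}),\qquad a_k=\frac{\sqrt{D_1(k)D_2(k)}}{4\sqrt{4k^2-1}}\,,
\ee
where terms that refer to missing sites are omitted.

At the site $k$ let $x=k+\frac12$, and define
\be \label{defs}
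\xi_i=x+\frac{\sigma_i\delta_i}{x},\quad \eta_i=\frac{\sqrt{D_i(x)}}{x},\quad
\omega_k=x\,\eta_1\eta_2,\quad w_k=\xi_1\eta_2+\xi_2\eta_1+\frac{\eta_1\eta_2}{x}\,.
\ee
Each of the factors $y$, $y\pm\delta_i$, $\sigma_i\pm y$ is at least $1$ when $y$ is the label of a bond. It therefore changes by a factor of at most $2$ when $y$ is shifted by $\frac12$. Consequently
\be \label{comp}
\omega_{k-1}\asymp a_k\asymp\omega_k\qquad\text{for every bond }k.
\ee
One can think of $\omega_k$ as the speed with which $Q$ changes $k$. Accordingly, we assign to a set $B$ of sites the time $\tau(B)=\sum_{k\in B}1/\omega_k$, and denote the time of the whole chain by $\mathcal T$.

The terms in $W^2$ do not commute. Our first step is to dominate them by $Q$ and the single diagonal operator $w$.

\result{Lemma 1}{We have $\|W\psi\|\lesssim\|Q\psi\|+\|w\psi\|$ and $\sum_kw_k/\omega_k\lesssim1$. For each $t>0$ there is a union $B$ of at most five intervals of sites such that $\tau(B)\lesssim1/t$ and $w_k\le5t$ outside $B$.}

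\noindent\emph{Proof.} Let $c_I=j_I(j_I+1)$, $\kappa=k(k+1)$ and $h=4c_1c_2-(\kappa-c_1-c_2)^2$. Since $\sigma_1\delta_1=|c_1-c_2|$ and $\sigma_1^2+\delta_1^2=2c_1+2c_2+1$,
\be \label{Dh}
D_1(x)=h+\tfrac12(\kappa+c_1+c_2)+\tfrac3{16}\,.
\ee
Split $\vec J_1=\vec J_1^{\,0}+\vec J_1^{\,+}+\vec J_1^{\,-}$ into the parts that change the spin of $\vec L$ by $0,\pm1$. On states of spin $k>0$ the projection theorem gives $\vec J_1^{\,0}=(\kappa+c_1-c_2)\vec L/2\kappa$, and hence
\[
|\vec J_1^{\,0}|^2=\frac{(\kappa+c_1-c_2)^2}{4\kappa},\qquad
|\vec J_1^{\,+}|^2+|\vec J_1^{\,-}|^2=c_1-|\vec J_1^{\,0}|^2=\frac h{4\kappa}\,.
\]
For $k=0$ we have $c_1=c_2$, $h=0$ and $\vec J_1^{\,0}=0$. Thus $h\ge0$ always, and (\ref{Dh}) gives $c_1+c_2\le2D_1(x)$ and $D_1(x)\ge3/16$. Using $3x^2/4\le\kappa\le x^2$ for $k>0$, we obtain at every site
\be \label{parts}
|\vec J_1^{\,0}|\le\min\big(\xi_1,\sqrt2\,x\eta_1\big),\qquad|\vec J_1^{\,\pm}|\le\eta_1 .
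\ee
The same holds for $\vec J_2$. It also holds for $\vec J_3$ and $\vec J_4$, split with respect to $\vec J_3+\vec J_4$, with $\xi_2,\eta_2$ in place of $\xi_1,\eta_1$. Next,
\be \label{Y12}
|\vec Y_{12}|^2=c_1c_2-(\vec J_1\cdot\vec J_2)^2-\vec J_1\cdot\vec J_2=\tfrac14h+\tfrac12(c_1+c_2-\kappa)\le D_1(x),
\ee
and likewise $|\vec Y_{34}|^2\le D_2(x)$. Since $D_i(x)\le w_k^2$, the diagonal operators $1$, $|\vec J_I|^2$, $|\vec Y_{12}|^2$ and $|\vec Y_{34}|^2$ are all $\lesssim w^2$.

The remaining four pairs are treated alike, so consider $\vec Y_{13}\psi$. Its three components form a multiplet of total spin one. Decompose them according to the spins $(k',k'')$ of $\vec J_1+\vec J_2$ and $\vec J_3+\vec J_4$. Only $|k'-k''|\le1$ can occur. The part with $|k'-k''|=1$ comes from the four operators $\vec J_1^{\,0}\times\vec J_3^{\,\pm}$ and $\vec J_1^{\,\pm}\times\vec J_3^{\,0}$. Each maps different $|k\ra$ to orthogonal vectors, of norm $\lesssim\xi_1\eta_2+\eta_1\xi_2$ by (\ref{parts}). This part therefore has norm $\lesssim\|w\psi\|$.

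For $k'=k''=k$ there is exactly one multiplet of spin one if $k>0$, namely $\vec L|k\ra$, and none if $k=0$. The squared norm of the remaining part is therefore
\be \label{rest}
\sum_{k>0}\frac{|\la k|\vec L\cdot\vec Y_{13}\,\psi\ra|^2}{\kappa}\,,\qquad\text{where}\quad
\vec L\cdot\vec Y_{13}=i\vec J_1\cdot\vec J_3-Q .
\ee
The operator $\vec J_1\cdot\vec J_3$ is tridiagonal in the basis $|k\ra$. By (\ref{parts}), its entries in column $k$ are $\lesssim x\,\xi_1\eta_2$ on the diagonal and $\lesssim\eta_1\eta_2$ off it. Hence (\ref{rest}) is $\lesssim\|Q\psi\|^2+\|w\psi\|^2$, which proves the first assertion.

For the second, note that
\[
\frac{w_k}{\omega_k}=\frac{\xi_1}{\sqrt{D_1(x)}}+\frac{\xi_2}{\sqrt{D_2(x)}}+\frac1{x^2}\,.
\]
The last term has a bounded sum. For $x\le y<x+\frac12$ we have $D_i(y)\le4D_i(x)$ and $\xi_i\le2(y+\sigma_i\delta_i/y)$. With the substitution $z=y-\sigma_i\delta_i/y$,
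\[
\sum_k\frac{\xi_i}{\sqrt{D_i(x)}}\le8\int_{\delta_i}^{\sigma_i}\frac{y+\sigma_i\delta_i/y}{\sqrt{D_i(y)}}\,dy
=8\int\frac{dz}{\sqrt{(\sigma_i-\delta_i)^2-z^2}}\le8\pi .
\]

Finally, $w$ is the sum of five terms: $\sqrt{D_1}$, $\sqrt{D_2}$, $\sigma_2\delta_2\sqrt{D_1}/x^2$, $\sigma_1\delta_1\sqrt{D_2}/x^2$ and $\sqrt{D_1D_2}/x^3$. Because $\log D_i$ is a concave function of $\log x$, the sites at which any one term exceeds $t$ form an interval. Let $B$ be the union of these intervals. Then $w\le5t$ outside $B$, and $t\,\tau(B)\le\sum_kw_k/\omega_k\lesssim1$.\done

\subsection{States of small volume cannot be localized}
\label{s2.3}

Define $m(\psi)^2=\max_k\omega_k|\psi_k|^2$. This is the maximal probability per unit time $\tau$. The next lemma is a discrete analog of Agmon's inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$. The point is that its constant is uniform in the spins.

\result{Lemma 2}{If $P\psi=\psi$, then $m(\psi)^2\lesssim\|\psi\|\,\|Q\psi\|$. The kernel of $Q$ is trivial if the number of sites is even. Otherwise it is spanned by one unit vector $z$, and $m(z)^2\lesssim1/\mathcal T$.}

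\noindent\emph{Proof.} Let $\Lambda$ be either of the two sublattices of alternate sites. Choose $u_k>0$ on $\Lambda$ such that $a_ku_{k-1}=a_{k+1}u_{k+1}$ whenever both $k\pm1$ lie in $\Lambda$, and set $u=0$ elsewhere. We claim that $u$ can be normalized so that
\be \label{u}
\omega_k\,u_k^2\asymp1\qquad(k\in\Lambda).
\ee
Each bond $k$ has exactly one end $e(k)$ in $\Lambda$. Put $g_k=a_ku_{e(k)}^2$. Then $g_{k+1}/g_k$ equals $a_{k+1}/a_k$ if $k\in\Lambda$, and $a_k/a_{k+1}$ otherwise. Thus $\log(g_l/g_k)$ is an alternating sum of consecutive terms of the sequence $\log(a_{k+1}/a_k)$, which is uniformly bounded by (\ref{comp}). Now
\[
a_k=\frac18\Big(1-\frac1{4k^2}\Big)^{-1/2}\prod_{i=1,2}\Big[\Big(k-\frac{\delta_i^2}k\Big)\big(\sigma_i^2-k^2\big)\Big]^{1/2}.
\]
The product is log-concave in $k$, and the logarithm of the prefactor has total variation at most $\log(2/\sqrt3)$ on $k\ge1$. So $\log(a_{k+1}/a_k)$ is the sum of a bounded monotone sequence and an absolutely summable one, with uniform bounds. By Abel summation its alternating sums are uniformly bounded. All the $g_k$ are therefore comparable, and (\ref{u}) follows from (\ref{comp}).

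Let $\psi$ be supported on $\Lambda$ and write $\psi_k=u_kf_k$. For a site $k\notin\Lambda$, (\ref{Q}) and (\ref{u}) give
\be \label{diff}
|(Q\psi)_k|\asymp\sqrt{\omega_k}\;|f_{k+1}-f_{k-1}|,\qquad|f_{k\pm1}|\asymp\sqrt{\omega_k}\;|\psi_{k\pm1}| ,
\ee
where $f$ and $\psi$ are set to zero beyond the ends of the chain. Since $Q$ exchanges the two sublattices, a zero mode exists precisely when one sublattice $\Lambda$ contains both ends, and it is then $z=u/\|u\|$. (This description of the kernel is well known \cite{ll,bt2}.) By (\ref{comp}) and (\ref{u}), $\|u\|^2\asymp\mathcal T$, which gives the bound on $m(z)$.

Restricting $\psi$ to a sublattice, or taking its real or imaginary part, preserves the condition $P\psi=\psi$ and does not increase $\|\psi\|$ or $\|Q\psi\|$. So we may take $\psi$ to be real and supported on $\Lambda$. By (\ref{diff}), the total variation of the sequence $f|f|$ is at most
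\[
\sum_{k\notin\Lambda}|f_{k+1}-f_{k-1}|\big(|f_{k+1}|+|f_{k-1}|\big)\lesssim\sum_{k\notin\Lambda}|(Q\psi)_k|\big(|\psi_{k+1}|+|\psi_{k-1}|\big)\lesssim\|Q\psi\|\,\|\psi\| .
\]
If an end of the chain is not in $\Lambda$, this sequence includes the value zero assigned beyond that end. If both ends are in $\Lambda$, then $\sum u_k^2f_k=\la u,\psi\ra=0$, so $f$ vanishes or changes sign. In both cases $\max f_k^2$ is bounded by the total variation. As $f_k^2\asymp\omega_k\psi_k^2$, the proof is complete.\done

\subsection{From delocalization to the operator inequality}
\label{s2.4}

We now remove from a state the small part that lies where $w$ is large. This has to be done gradually, in order to keep $Q\psi$ under control. Give the bond $k$ the length $1/a_k$, and let ${\rm dist}$ be the resulting distance on the chain.

\result{Lemma 3}{Let $B$ be a union of at most five intervals with $\tau(B)\lesssim1/t$. Put $\chi_k=\min\{1,\,t\,{\rm dist}(k,B)\}$, with $\chi=1$ if $B$ is empty. Then for every $\psi$,
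\be \label{cut}
\|(1-\chi)\psi\|\lesssim t^{-1/2}\,m(\psi),\qquad\|[Q,\chi]\psi\|\lesssim t^{1/2}\,m(\psi).
\ee}

\noindent\emph{Proof.} The sites outside $B$ at which $\chi<1$ are joined to $B$ by at most ten paths, each of length less than $1/t$. Let $S$ consist of all sites with $\chi<1$ together with their neighbors. By (\ref{comp}), $\tau(S)\lesssim1/t$, so $\sum_{k\in S}|\psi_k|^2\lesssim m(\psi)^2/t$. This gives the first estimate. The entries of the tridiagonal matrix $[Q,\chi]$ have modulus $a_k|\chi_k-\chi_{k-1}|\le t$, and vanish unless both sites lie in $S$. This gives the second.\done

\noindent\emph{Proof of Theorem 1.} Both $N$ and $Q$ vanish on the kernel of $Q$, so we may assume $P\psi=\psi$. We will find a vector $\varphi$ with $P\varphi=\varphi$ such that
\be \label{approx}
\|\psi-\varphi\|\lesssim t^{-1/2}m(\psi),\qquad\|W\varphi\|\lesssim\|Q\psi\|+t^{1/2}m(\psi).
\ee
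Take $B$ from Lemma 1 and $\chi$ from Lemma 3. For any vector $\psi'$ we have $\|w\chi\psi'\|^2\le5t\sum_kw_k|\psi'_k|^2\lesssim t\,m(\psi')^2$. Lemma 1 and (\ref{cut}) then give
\be \label{Wchi}
\|W\chi\psi'\|\lesssim\|Q\psi'\|+t^{1/2}m(\psi').
\ee
If $Q$ has no kernel, $\varphi=\chi\psi$ satisfies (\ref{approx}).

Suppose there is a zero mode $z$. Since $\|\psi\|^2\le\mathcal T\,m(\psi)^2$, Lemma 2 gives $m(z)\|\psi\|\lesssim m(\psi)$. There are two cases. If $\|(1-\chi)z\|\ge\frac12$, then $m(z)\gtrsim t^{1/2}$ by (\ref{cut}). Hence $\|\psi\|\lesssim t^{-1/2}m(\psi)$, and we take $\varphi=0$. Otherwise $\la z,\chi z\ra\ge\frac12$, and we put
\[
\psi'=\psi-\frac{\la z,\chi\psi\ra}{\la z,\chi z\ra}\,z,\qquad\varphi=\chi\psi' .
\]
Then $\varphi\perp z$, $Q\psi'=Q\psi$ and $m(\psi')\le m(\psi)+2\|\psi\|m(z)\lesssim m(\psi)$. Moreover $\psi-\varphi=P(1-\chi)\psi'$. So (\ref{approx}) follows from (\ref{cut}) and (\ref{Wchi}).

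By diagonalizing $N$ one sees that the left side of (\ref{weak}) is the minimum of $\|\psi-\varphi\|^2+t^{-2}\|N\varphi\|^2$ over $\varphi$. For our choice, $\|N\varphi\|=\|W\varphi\|$. Let $\|\psi\|=1$ and $y=\|Q\psi\|/t$. By (\ref{approx}) and Lemma 2 the minimum is $\lesssim y+y^2$. It is also at most $1$, and is therefore $\lesssim y$. This proves (\ref{weak}).

The passage to (\ref{strong}) is a standard real interpolation argument \cite{bl}. For $l,r\in\mathbb Z$, let $\psi^{(l)}$ be the component of $\psi$ with $2^{l-1}<|Q|\le2^l$, and let $E_r$ project onto $N>2^r$. By (\ref{weak}), $\|E_r\psi^{(l)}\|\lesssim\min(1,2^{(l-r)/2})\|\psi^{(l)}\|$. Thus
\[
2^{rs/2}\|E_r\psi\|\lesssim\sum_l\beta_{r-l}\;2^{ls/2}\|\psi^{(l)}\|,\qquad\beta_i=2^{is/2}\min(1,2^{-i/2}).
\]
The sequence $\beta$ is summable for $0<s<1$. Young's inequality now gives
\[
\la\psi,N^s\psi\ra\le\sum_r2^{(r+1)s}\|E_r\psi\|^2\lesssim\Big(\sum_i\beta_i\Big)^2\la\psi,|Q|^s\psi\ra .
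\]
The remaining inequality, $PW^sP\le(PW^2P)^{s/2}$, is Jensen's inequality for the operator concave function $y\mapsto y^{s/2}$ \cite{hansen}.\done

\section{Quantum dynamics}
\label{s3}

We turn to the physical consequences. The Hamiltonian of LQG depends on choices of regularization, so we isolate the structure we need and prove the bound for every operator that has it. Inequalities between positive unbounded operators are meant in the sense of quadratic forms. We use the L\"owner--Heinz theorem: $0\le X\le X'$ implies $X^s\le X'^s$ for $0<s\le1$.

\subsection{Gravity with a scalar field clock}
\label{s3.1}

On slices of constant scalar field $\phi$, the Hamiltonian constraint fixes the momentum density $p$ of the field \cite{rs94,dgkl,aalm}:
\be \label{classical}
p^2=\frac1{8\pi G\gamma^2}\Big(\epsilon^{ij}{}_kE^a_iE^b_jF^k_{ab}+(1+\gamma^2)\,q\,\mathcal R\Big),\qquad\rho=\frac{p^2}{2q}\,.
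\ee
Here $q$ is the determinant of the spatial metric and $\mathcal R$ its scalar curvature. The total momentum $p_\phi=\int p$ generates evolution in $\phi$. In the quantum theory, the bracket in (\ref{classical}) is represented at a node by $\alpha^2\Theta_n$, where
\be \label{Theta}
\Theta_n=\sum_{I<J}\Big(\vec F_{IJ}\cdot\vec Y_{IJ}+\vec Y_{IJ}\cdot\vec F_{IJ}^{\,\dagger}+\varepsilon_{IJ}\,|\vec Y_{IJ}|\Big).
\ee
This is the symmetrized form of the operator of Alesci, Assanioussi, Lewandowski and M\"akinen \cite{aalm}. Up to numerical factors, $F^a_{IJ}$ is ${\rm tr}(\tau^ah_{IJ})$ for the holonomy $h_{IJ}$ of a loop that leaves $n$ in the direction $I$ and returns in the direction $J$. The operator $\varepsilon_{IJ}$ is a multiple of the deficit angle, a real function of $\vec J_I\cdot\vec J_J$ and the two spins \cite{aal,alm}.

The only property of these coefficients needed for our estimates is that there is a number $b$ such that
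\be \label{b}
\|\varepsilon_{IJ}\|,\ \ \|F^a_{IJ}\|,\ \ \|[J^c_I,F^a_{IJ}]\|,\ \ \|[J^d_J,F^a_{IJ}]\|,\ \ \|[J^c_I,[J^d_J,F^a_{IJ}]]\|\ \le\ b .
\ee
Both of the usual choices of loops have this property. Let $\Gamma$ be a finite four-valent graph with labeled nodes and links.

(i) \emph{Graph preserving loops} \cite{gt}. The Hilbert space is the gauge invariant space $\mathcal H_\Gamma$, and each loop is a cycle of $\Gamma$ that uses no link twice. Then $F^a_{IJ}$ and its commutators multiply by a fixed smooth function on SU(2) and its derivatives.

(ii) \emph{Special loops} \cite{aalm,alm}. Now $F^a_{IJ}$ attaches a new loop, tangent at $n$ to the directions $I$ and $J$, and multiplies by the same function of its holonomy. Successive loops are distinguishable, so distinct graphs are sent to distinct graphs. The Hilbert space is the orthogonal sum over all graphs generated from $\Gamma$ in this way. We let $\vec J_I$ be the total angular momentum of the links that leave $n$ in the direction $I$. Each node retains four directions, and we use the Ashtekar--Lewandowski volume, which depends only on the four $\vec J_I$.

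In both cases $b$ is independent of $\Gamma$. Also, for each $n$ the Hilbert space is an orthogonal sum of copies of four-valent intertwiner spaces. So section \ref{s2} applies to the operators $Q_n,P_n,W_n,N_n$ at that node.

As usual \cite{alm}, negative powers of $V_n$ are defined to vanish on its kernel. There are then two natural orderings of (\ref{classical}). The \emph{direct} one uses $\Theta_n$ itself. Alternatively, one first forms the constraint of density weight one, $V_n^{-1/2}\Theta_nV_n^{-1/2}$, and then multiplies it by $V_n^{1/2}$ on each side. This gives the \emph{projected} operator $P_n\Theta_nP_n$, from which the zero volume states of the node decouple, as they do in LQC.

Either operator is symmetric on the span of spin networks and commutes with complex conjugation. Hence it has self-adjoint extensions. Let $\bar\Theta_n$ be any one of them, and set
\be \label{p}
p_n=\Big(\frac{\alpha^2\,|\bar\Theta_n|}{8\pi G\gamma^2}\Big)^{1/2},\qquad
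\rho_n=\tfrac12\big(V_n^{-1/2}\,p_n\,V_n^{-1/2}\big)^2 .
\ee
The physical Hamiltonian is the form sum $p_\phi=\sum_np_n$, and the total volume is $V=\sum_nV_n$. One often keeps only the positive part of $\bar\Theta_n$ under the square root. This decreases $p_n$, so everything below holds for that choice as well.

\subsection{The density is bounded and the universe cannot collapse}
\label{s3.2}

\result{Theorem 2}{There is an absolute constant $c$ such that the following statements hold on every finite four-valent graph, with
\be \label{rhostar}
\rho_\star=c\,\frac b{v_0}\,\rcr .
\ee
(a) For both orderings and at every node, $0\le\rho_n\le\rho_\star$.\\
(b) For the projected ordering, $p_n\le\sqrt{2\rho_\star}\,V_n$. Every normalized solution $\Psi(\phi)=e^{i\phi p_\phi/\hbar}\Psi$ obeys, for all $\phi$ and all $v>0$,
\be \label{vol}
\la V\ra_{\Psi(\phi)}\ge\frac{\la p_\phi\ra_\Psi}{\sqrt{2\rho_\star}}\,,\qquad
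{\rm Prob}_{\Psi(\phi)}(V\le v)\le2\,\Big\la\Big(1+\frac{p_\phi}{\sqrt{2\rho_\star}\,v}\Big)^{-1}\Big\ra_\Psi .
\ee}

\noindent\emph{Proof.} For commuting $X$ and $X'$,
\[
XX'F^\dagger=F^\dagger XX'+[X,F^\dagger]X'+[X',F^\dagger]X+[X,[X',F^\dagger]] .
\]
Apply this to the middle term of (\ref{Theta}), with $X$ and $X'$ components of $\vec J_I$ and $\vec J_J$. Then $\Theta_n$ becomes a sum of a fixed number of terms. In each, an operator of norm at most $b$ stands to the left of $Y^a_{IJ}$, $|\vec Y_{IJ}|$, $J^a_I$ or $1$. So there is an absolute constant $K$ such that, on the span of spin networks,
\[
\|\Theta_n\psi\|\le Kb\,\|W_n\psi\|,\qquad\|P_n\Theta_nP_n\psi\|\le Kb\,\|N_n\psi\| .
\]
This span is a core for $W_n$ and $N_n$, which are direct sums of finite matrices. Hence $\bar\Theta_n^2\le K^2b^2W_n^2$ for the direct ordering and $\bar\Theta_n^2\le K^2b^2N_n^2$ for the projected one, whichever extension is chosen. Take fourth roots and use (\ref{strong}) with $s=\frac12$. In the two cases we find, respectively,
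\be \label{pV}
P_n\,p_nP_n\le\sqrt{2\rho_\star}\,V_n\quad\text{and}\quad p_n\le\sqrt{2\rho_\star}\,V_n,\qquad
2\rho_\star=\frac{KC_{1/2}^2\,b}{8\pi G\gamma^2\alpha\,v_0}\,.
\ee
Since $\alpha=2\gap/\sqrt3$, this $\rho_\star$ has the form (\ref{rhostar}). In either case the positive form $V_n^{-1/2}p_nV_n^{-1/2}$ is bounded by $\sqrt{2\rho_\star}$, which proves (a).

For (b), summing over the nodes gives $p_\phi\le\sqrt{2\rho_\star}\,V$. The spectral projector onto $V\le v$ is at most $2(1+V/v)^{-1}$, and hence at most $2\big(1+p_\phi/(\sqrt{2\rho_\star}\,v)\big)^{-1}$. Because functions of $p_\phi$ are conserved, both parts of (\ref{vol}) follow.\done

The right sides of (\ref{vol}) depend only on the initial state. If that state has no component with $p_\phi=0$, the probability of finding a volume below $v$ tends to zero with $v$, uniformly in time. Moreover the lower bound on $\la V\ra$ grows linearly with $\la p_\phi\ra$, so a universe with a macroscopic amount of matter always has a macroscopic mean volume. The volume gap alone would only give a bound of Planck size.

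\medskip\noindent{\it Remarks:}

(i) The two terms of (\ref{classical}) are separately of the form (\ref{Theta}). With the ordering (\ref{p}), the operators representing $|\mathcal R|$ and $|EEF|/q$ are therefore each bounded by a constant multiple of $1/\gap$.

(ii) Theorem 1 also controls Thiemann's Euclidean constraint $C^E_n$ \cite{tt}, in its symmetrized, graph preserving form. This is a finite sum of terms $gV_nf$, where $f$ and $g$ are polynomials in holonomies and $V_n\propto|Q_{\rm AL}|^{1/2}$ is the Ashtekar--Lewandowski volume, now acting on states that need not be gauge invariant. For gauge invariant $\psi$ we have $Q_{\rm AL}\psi\propto Q_n\psi$, and the Leibniz rule gives $\|Q_{\rm AL}f\psi\|\lesssim\|W_n\psi\|$. The Heinz--Kato inequality \cite{kato} interpolates between this and $\|f\psi\|\lesssim\|\psi\|$, giving $\||Q_{\rm AL}|^{1/2}f\psi\|\lesssim\|W_n^{1/2}\psi\|$. In Planck units, then, $|C^E_n|\lesssim W_n^{1/2}$. By (\ref{strong}), $V_n^{-1/2}|C^E_n|V_n^{-1/2}$ is bounded.

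\subsection{Nodes of arbitrary valence}
\label{s3.3}

Now let $\Gamma$ be any finite graph, with graph preserving loops. Each triple $T$ of links at a node spans a tetrahedron and has its own triple product $Q_T$. The Rovelli--Smolin volume is $V_n=(v_0\alpha^3\sum_T|Q_T|)^{1/2}$. In Thiemann's regularization \cite{tt}, the integrand is evaluated on each such tetrahedron and the results are averaged. Applied to the integrand $p$, with the projected ordering, this prescription gives
\be \label{ptet}
p_n=\Big(\frac{\alpha^2}{8\pi G\gamma^2}\Big)^{1/2}\frac1{\#\{T\}}\sum_T\big|P_T\,\Theta_T\,P_T\big|^{1/2}.
\ee
Here $\Theta_T$ is the sum (\ref{Theta}) over the three pairs in $T$, the projector $P_T$ removes the kernel of $Q_T$, and self-adjoint extensions are understood. Note that (\ref{ptet}) differs from (\ref{p}) in that the square root is taken before the sum.

\result{Theorem 3}{With the Rovelli--Smolin volume and the Hamiltonian (\ref{ptet}), the bounds $\rho_n\le\rho_\star$, $p_n\le\sqrt{2\rho_\star}\,V_n$ and (\ref{vol}) hold on every finite graph. The constant $\rho_\star$ is given by (\ref{rhostar}) and does not depend on the valences.}

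\noindent\emph{Proof.} Fix $T$. Call its three angular momenta $\vec J_1,\vec J_2,\vec J_3$, and call the sum of all the others at the node $\vec J_4$. With respect to these four operators, the Hilbert space is an orthogonal sum of four-valent intertwiner spaces. The proof of Theorem 2 therefore gives
\[
|P_T\Theta_TP_T|^{1/2}\le(Kb)^{1/2}C_{1/2}\,|Q_T|^{1/2}\le(Kb)^{1/2}C_{1/2}\Big(\sum_{T'}|Q_{T'}|\Big)^{1/2}.
\]
Averaging over $T$ yields $p_n\le\sqrt{2\rho_\star}\,V_n$. The other bounds follow as before.\done

\section{Can the hypotheses be relaxed?}
\label{s4}

Two features of these results may look accidental: the factor ordering in $\rho_n$, and the change of operators beyond valence four. In this section we show that both matter.

\subsection{The endpoint exponent fails by a double logarithm}
\label{s4.1}

One could also define the density through $V_n^{-1}\Theta_nV_n^{-1}$. Its curvature term is governed by the case $s=1$ of (\ref{strong}), that is, by the norm
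\[
M=\big\|\,|Q|^{-1/2}\,|\vec Y_{12}|\,|Q|^{-1/2}\big\| .
\]

\result{Theorem 4}{On an intertwiner space of dimension $d$ we have $M\lesssim\log\log(d+16)$. For four equal spins $j\in\mathbb N+\frac12$ we have $M\asymp\log\log j$ as $j\to\infty$. In particular (\ref{strong}) is false for $s\ge1$.}

\noindent\emph{Proof.} \emph{Upper bound.} Let $r_1\le r_2<r_3\le r_4$ be the numbers $\delta_i^2,\sigma_i^2$ in increasing order. Put $\Omega^2=(r_3-r_1)(r_4-r_2)$, a combination that also appears in the classical period \cite{bh}. At each site $r_2<x^2<r_3$. Hence $D_i\le\Omega^2$ and $D_1D_2/x^6\le4\Omega^2$. Furthermore
\[
\frac{\sigma_1^2\delta_1^2D_2}{x^4}\le\frac{\delta_1^2(r_3-\delta_2^2)}{r_2}\cdot\frac{\sigma_1^2(\sigma_2^2-r_2)}{r_3}\le\Omega^2,
\]
and the same holds with $1\leftrightarrow2$. So $w\lesssim\Omega$, and Lemma 1 gives $|\vec Y_{12}|\lesssim|Q|+\Omega$. Also
\[
\frac{\Omega^2}{\omega_k^2}=x^2\Big(\frac1{x^2-r_1}+\frac1{r_3-x^2}\Big)\Big(\frac1{x^2-r_2}+\frac1{r_4-x^2}\Big)
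\le\Big(\frac1{x-\sqrt{r_2}}+\frac1{\sqrt{r_3}-x}\Big)^2,
\]
so that $\Omega\mathcal T\lesssim\log d$. Apply Lemma 2 to an eigenvector of $Q$ and use $\|\psi\|^2\le\mathcal T m(\psi)^2$. It follows that the non-zero eigenvalues of $|Q|$ are $\gtrsim1/\mathcal T\gtrsim\Omega/\log d$.

Now split a vector $\psi=P\psi$ into its component with $|Q|>\Omega$ and its dyadic components with $|Q|\le\Omega$. There are $\lesssim\log\log(d+16)$ components in all. Each satisfies $\la|\vec Y_{12}|\ra\lesssim\la|Q|\ra$. For the first this is because $|\vec Y_{12}|\lesssim|Q|+\Omega$. For the others it is because $\la\psi,w\psi\ra\lesssim m(\psi)^2\lesssim\|\psi\|\|Q\psi\|$. The Cauchy--Schwarz inequality then gives the upper bound.

\emph{Lower bound.} For equal spins $j\in\mathbb N+\frac12$ we have $P=1$, $d=2j+1$ and $\omega_k=x(d^2-x^2)$. Let $B$ be the middle third of the chain. Then $\tau(B)\asymp d^{-2}$, and the distance from $B$ to either end is $\gtrsim d^{-2}\log d$. For large $d$, (\ref{Dh}) and (\ref{Y12}) give $|\vec Y_{12}|\gtrsim d^2$ on $B$.

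Let $\chi^{(i)}$ be the cutoff of Lemma 3 for $t_i=2^{-i}d^2$, with $i=1,\dots,R$. We can take $R\asymp\log\log d$ and still have $\chi^{(i)}=1$ at both ends of the chain. With $u$ as in (\ref{u}), put $\psi^{(i)}=(1-\chi^{(i)})u$. Since $Qu$ is supported at an end of the chain, $Q\psi^{(i)}=-[Q,\chi^{(i)}]u$. Lemma 3 gives $\|\psi^{(i)}\|\lesssim t_i^{-1/2}$ and $\|Q\psi^{(i)}\|\lesssim t_i^{1/2}$, and therefore
\[
\big|\la\psi^{(i)},|Q|\,\psi^{(l)}\ra\big|\lesssim2^{-|i-l|/2}.
\]
The average $\psi=R^{-1}\sum_i\psi^{(i)}$ thus obeys $\la\psi,|Q|\psi\ra\lesssim1/R$. But $\psi=u$ on $B$, so $\la\psi,|\vec Y_{12}|\psi\ra\gtrsim d^2\tau(B)\gtrsim1$. Hence $M\gtrsim R$. The last assertion follows from $|\vec Y_{12}|\le W$ and the L\"owner--Heinz theorem.\done

Thus the ordering used in LQC, which calls for $s=\frac12$, lies inside the range in which a uniform bound exists. The alternative ordering lies just outside it.

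\subsection{A five-valent counterexample}
\label{s4.2}

For the Ashtekar--Lewandowski volume, Theorem 1 does not extend to valence five. Take a node with tangent vectors
\[
(0,0,1),\quad(4,0,1),\quad(2,1,1),\quad(4,4,1),\quad(0,4,1).
\]
The volume is proportional to $|Q_{\rm AL}|^{1/2}$, where $Q_{\rm AL}=\sum_{I<J<K}\epsilon_{IJK}Q_{IJK}$ and $\epsilon_{IJK}$ is the orientation of the three tangents. Here $\epsilon_{234}=\epsilon_{235}=-1$, and the other eight signs are $+1$. On intertwiners, $\sum_{K\ne I,J}Q_{IJK}=0$ for each pair $I,J$. Using this for the pairs $12$, $13$, $23$ and $45$ gives $Q_{\rm AL}=2Q_{123}$. (Such reductions were studied systematically in \cite{br}.)

Choose $j_1=j_2=j_3=\frac12$, $j_4=j$ and $j_5=j+\frac12$, with $\vec J_4+\vec J_5$ of spin $\frac12$. On these states (\ref{Q}) and (\ref{Y12}) give
\[
|Q_{\rm AL}|=\tfrac{\sqrt3}2,\qquad|\vec Y_{45}|^2=\tfrac32\,j\big(j+\tfrac32\big).
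\]
The volume is non-zero and fixed, while $|\vec Y_{45}|$ grows without limit. So (\ref{strong}) fails for every $s>0$, and the density is unbounded already for the member $\Theta_n=|\vec Y_{45}|$ of the class (\ref{Theta}).

\section{Discussion}
\label{s5}

The ceiling on matter density does not require homogeneity. It holds node by node, for arbitrary states, with the same dependence on the area gap as in LQC. Two ingredients are responsible. The first is familiar from cosmology: curvature enters the Hamiltonian through bounded operators, as in (\ref{b}). In an isotropic geometry the volume determines the fluxes, so that little more is needed. In general it does not, and classically the density can diverge at fixed areas as the triad degenerates. The second ingredient, Theorem 1, excludes this. It relies on the non-commutativity of the fluxes, and so has no counterpart in the isotropic model.

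The results have several limitations. We have not optimized the constant $c$, and we do not claim that $\rho_\star$ equals the cosmological value $\rcr\approx0.41\rho_{\rm Pl}$. The bound (\ref{vol}) excludes collapse, but it does not show that a contracting universe re-expands, or that GR is recovered at low density. In particular, we have not derived LQC from LQG. States of exactly zero volume, of which there is at most one in each four-valent intertwiner space, are assigned zero density by the standard definition of the inverse volume. The lower bound on the volume uses the ordering in which they decouple. Finally, we have used the form of the Lorentzian constraint that contains the spatial curvature. Thiemann's Lorentzian term, built from nested commutators with the volume, is not covered.

Three questions appear to be natural next steps. One is the best constant in (\ref{strong}) at $s=\frac12$, which would allow a numerical comparison of $\rho_\star$ with $\rcr$. Another is whether the polyhedral volume operator \cite{bds} obeys Theorem 1 at every valence, which would remove the need for the regularization (\ref{ptet}). The third is the spectral type of $p_\phi$, which bears on whether the lower bound on the volume is accompanied by a bounce between two large branches.

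\begin{thebibliography}{99}

\bibitem{acs} Ashtekar A, Corichi A and Singh P 2008 Robustness of key features of loop quantum cosmology {\it Phys. Rev.} D {\bf 77} 024046

\bibitem{ab} Ashtekar A and Bianchi E 2021 A short review of loop quantum gravity {\it Rep. Prog. Phys.} {\bf 84} 042001, arXiv:2104.04394

\bibitem{klp} Kami\'nski W, Lewandowski J and Paw{\l}owski T 2009 Physical time and other conceptual issues of quantum gravity on the example of loop quantum cosmology {\it Class. Quant. Grav.} {\bf 26} 035012

\bibitem{cs} Cafaro L and Soltani F 2026 A loop quantization of the marginally bound Lema\^itre--Tolman--Bondi dust model, arXiv:2603.04995

\bibitem{makinen} M\"akinen I 2026 Time evolution of semiclassical states in the one-vertex model of quantum-reduced loop gravity, arXiv:2604.00999

\bibitem{garay} Garay I, Garay L J, Gugliotta D H, Rodr\'iguez-Gonz\'alez S and Vera R 2026 Global variables and dynamics of emergent cosmology in loop gravity, arXiv:2609.31123

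\bibitem{bt} Brunnemann J and Thiemann T 2006 On (cosmological) singularity avoidance in loop quantum gravity {\it Class. Quant. Grav.} {\bf 23} 1395; Unboundedness of triad-like operators in loop quantum gravity {\it Class. Quant. Grav.} {\bf 23} 1429

\bibitem{bojowald} Bojowald M 2006 Degenerate configurations, singularities and the non-Abelian nature of loop quantum gravity {\it Class. Quant. Grav.} {\bf 23} 987

\bibitem{rs94} Rovelli C and Smolin L 1994 The physical Hamiltonian in nonperturbative quantum gravity {\it Phys. Rev. Lett.} {\bf 72} 446

\bibitem{dgkl} Domaga{\l}a M, Giesel K, Kami\'nski W and Lewandowski J 2010 Gravity quantized: Loop quantum gravity with a scalar field {\it Phys. Rev.} D {\bf 82} 104038

\bibitem{aalm} Alesci E, Assanioussi M, Lewandowski J and M\"akinen I 2015 Hamiltonian operator for loop quantum gravity coupled to a scalar field {\it Phys. Rev.} D {\bf 91} 124067

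\bibitem{rs95} Rovelli C and Smolin L 1995 Discreteness of area and volume in quantum gravity {\it Nucl. Phys.} B {\bf 442} 593

\bibitem{al} Ashtekar A and Lewandowski J 1997 Quantum theory of geometry II: Volume operators {\it Adv. Theor. Math. Phys.} {\bf 1} 388

\bibitem{bt2} Brunnemann J and Thiemann T 2006 Simplification of the spectral analysis of the volume operator in loop quantum gravity {\it Class. Quant. Grav.} {\bf 23} 1289

\bibitem{br} Brunnemann J and Rideout D 2008 Properties of the volume operator in loop quantum gravity I, II {\it Class. Quant. Grav.} {\bf 25} 065001, 065002

\bibitem{bh} Bianchi E and Haggard H M 2012 Bohr--Sommerfeld quantization of space {\it Phys. Rev.} D {\bf 86} 124010

\bibitem{chak} Chakrabarti A 1964 On the coupling of 3 angular momenta {\it Ann. Inst. H. Poincar\'e} A {\bf 1} 301

\bibitem{ll} L\'evy-Leblond J-M and L\'evy-Nahas M 1965 Symmetrical coupling of three angular momenta {\it J. Math. Phys.} {\bf 6} 1372

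\bibitem{bl} Bergh J and L\"ofstr\"om J 1976 {\it Interpolation Spaces} (Berlin: Springer)

\bibitem{hansen} Hansen F 1980 An operator inequality {\it Math. Ann.} {\bf 246} 249

\bibitem{aal} Alesci E, Assanioussi M and Lewandowski J 2014 Curvature operator for loop quantum gravity {\it Phys. Rev.} D {\bf 89} 124017

\bibitem{alm} Assanioussi M, Lewandowski J and M\"akinen I 2015 New scalar constraint operator for loop quantum gravity {\it Phys. Rev.} D {\bf 92} 044042

\bibitem{gt} Giesel K and Thiemann T 2007 Algebraic quantum gravity (AQG) I: Conceptual setup {\it Class. Quant. Grav.} {\bf 24} 2465

\bibitem{tt} Thiemann T 1998 Quantum spin dynamics (QSD) {\it Class. Quant. Grav.} {\bf 15} 839

\bibitem{kato} Kato T 1961 A generalization of the Heinz inequality {\it Proc. Japan Acad.} {\bf 37} 305

\bibitem{bds} Bianchi E, Don\`a P and Speziale S 2011 Polyhedra in loop quantum gravity {\it Phys. Rev.} D {\bf 83} 044035

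\end{thebibliography}
\end{document}
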